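\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\sfM}{{\mathsf M}}
\newcommand{\sfU}{{\mathsf U}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ord}{ord}
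\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[Gauss-Manin endomorphisms at resonant weights]
{Diagonalizability of Gauss-Manin endomorphisms\\ at resonant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a weighted hyperplane arrangement degenerates, the residue of the Gauss-Manin connection acts on the top twisted cohomology of the complement. We find a necessary and sufficient condition for this endomorphism to be diagonalizable, for an arbitrary one-parameter degeneration. For line arrangements the weights are unrestricted. In higher dimensions we assume that the cohomology vanishes one degree below the top. The condition involves only the weights and the matroid subdivision of the degeneration. We show that these data determine neither the sizes of the Jordan blocks, nor diagonalizability in lower degrees.
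\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\A$ be an essential arrangement in $\C^\ell$, with hyperplanes defined by affine functions $\alpha_1,\dots,\alpha_n$ and with complement $\sfM$. Its combinatorial type $\cT$ is the matroid of the projective closure, on the set $[n+1]=\{1,\dots,n+1\}$, where $n+1$ labels the hyperplane at infinity. We assume that $\cT$ is connected, since otherwise the cohomology studied below is zero for generic weights. Weights $\la\in\C^n$ define a rank one local system $\LL$, that of the function $\prod\alpha_j^{\la_j}$. They also define an element $a_\la=\sum\la_ja_j$ of the Orlik-Solomon algebra $A^\bullet(\cT)$. Write
\[
H^q(\cT)=H^q(A^\bullet(\cT),a_\la),\qquad
\la_{n+1}=-\sum_{j=1}^n\la_j,\qquad \la_S=\sum_{j\in S}\la_j .
\]
By \cite{ESV,STV}, we have $H^q(\cT)\simeq H^q(\sfM;\LL)$ if no dense edge of the projective closure has positive integral weight. This can always be arranged by rescaling $\la$. The weights are called \emph{$\cT$-nonresonant} if, in addition, no dense edge has weight zero.

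A \emph{degeneration} of $\cT$ is a family of arrangements $\A_t$, of type $\cT$ for small $t\ne0$, in which the coefficients of the $\alpha_j$ are meromorphic at $t=0$. The Gauss-Manin connection of such a family has a logarithmic pole. Its residue is the \emph{Gauss-Manin endomorphism} $\Omega_\la$ of $H^\ell(\cT)$.

These endomorphisms were computed by Aomoto and Kita \cite{AK} in general position, by Terao \cite{T} for types of codimension one, and by Cohen and Orlik \cite{CO2} for all types. The eigenvalues are integral linear combinations of the weights \cite{CO1}. The main theorem of \cite{CO4} concerns a codimension one degeneration with a principal dependence $(S,r)$. It states that $\Omega_\la$ is diagonalizable, with spectrum in $\{0,\la_S\}$, if $\la$ is $\cT$-nonresonant and $\la_S\ne0$. The existence of a principal dependence must be read there as a hypothesis: Example \ref{ex:four} is a codimension one degeneration with four distinct eigenvalues. Our aim is an exact criterion for diagonalizability which covers all degenerations and allows resonant weights.

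A degeneration induces a subdivision $\Sigma$ of the base polytope of $\cT$ into matroid polytopes. The maximal cells are indexed by points $v\in\R^n$, the \emph{vertices} of the degeneration, and their matroids $\cT_v$ are connected types. Put $\la(v)=\sum\la_jv_j$. A \emph{wall} $w$ is an interior cell of codimension one. Its matroid has two components. Let $S_w$ be the component which omits $n+1$, and let $\beta_w$ be the product of the beta invariants of the two components. In Section \ref{sec:order} we attach to each type $\cS$ an integer $\nu_\la(\cS)$, its \emph{order of resonance}. It is zero if $H^q(\cS)=0$ for all $q<\ell$. For connected types with $\ell=2$ it equals $\dim H^1(\cS)-2\dim H^0(\cS)$. Define
\begin{equation}\label{eq:delta}
\delta_\la=\sum_{w\,:\,\la_{S_w}=0}\beta_w\;-\;\sum_v\nu_\la(\cT_v)\;+\;\nu_\la(\cT).
\end{equation}

\begin{thmA}
Consider any degeneration of $\cT$ and any $\la\in\C^n$. If $\ell\ge3$, assume that $H^{\ell-1}(\cT)=0$. Then the eigenvalues of $\Omega_\la$ are the numbers $\la(v)$, and the following are equivalent:
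\begin{enumerate}
\item[(a)] the natural map $H^\ell(\cT)\to\bigoplus_vH^\ell(\cT_v)$ is injective;
\item[(b)] $\Omega_\la$ is diagonalizable;
\item[(c)] $\delta_\la=0$.
\end{enumerate}
If $H^{\ell-1}(\cT)=0$, the sizes $k_i$ of the Jordan blocks of $\Omega_\la$ satisfy $\sum_i\binom{k_i}2\le\delta_\la$.
\end{thmA}

Thus walls of weight zero produce Jordan blocks unless they are exactly offset by the resonance of the limiting arrangements. This cancellation occurs even for $\cT$-nonresonant weights, see Example \ref{ex:ceva}. The vanishing hypothesis is much weaker than $\cT$-nonresonance. By \cite{CDO}, it holds as soon as one hyperplane of the projective closure contains no dense edge of weight zero. The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) need no hypothesis, and the theorem of \cite{CO4} holds without any nonresonance assumption, see Corollary \ref{cor:principal}.

Conditions (a) and (c) depend only on $\Sigma$ and $\la$. One would like these data to determine the sizes of all Jordan blocks in all degrees. Formulas of this kind were found by Katz and Stapledon \cite{KS} for the weight graded cohomology of degenerating hypersurfaces. For arrangements with resonant weights there can be no such formula.

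\begin{thmB}
\begin{enumerate}
\item There are a type $\cT$ with $\ell=2$, weights with $H^1(\cT)=0$, and two degenerations with the same subdivision, for which the Jordan blocks of $\Omega_\la$ with eigenvalue $0$ have sizes $(3,2,2,2,2,2)$ and $(3,2,2,2,2,1,1)$.
\item There are a type with $\ell=7$, weights, and two degenerations with the same subdivision, such that the monodromy on $H^6(\sfM;\LL)$ is diagonalizable for one and not for the other.
\item For $\ell=3$, the implication {\rm(c)}$\Rightarrow${\rm(b)} fails without the hypothesis $H^{\ell-1}(\cT)=0$.
\end{enumerate}
\end{thmB}

We do not know whether (b) implies (a) when $\ell\ge3$ and $H^{\ell-1}(\cT)\ne0$.

The paper is organized as follows. In Section \ref{sec:order} we deform the weights along a generic line and define the order of resonance. For line arrangements we use the separability of resonance, a theorem of Aprodu, Farkas, Raicu, and Suciu \cite{AFRS}. In Section \ref{sec:degen} we relate $\Omega_\la$ to the cells of $\Sigma$, and recall an exact sequence of Elias, Miyata, Proudfoot, and Vecchi \cite{EMPV}. In Section \ref{sec:diag} we identify $\delta_\la$ with the colength of one lattice in another, and prove Theorem A. Section \ref{sec:examples} contains the examples, including those which prove Theorem B.

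\section{Order of resonance}\label{sec:order}

By a \emph{type} we mean a loopless matroid $\cS$ of rank $\ell+1$ on $[n+1]$ which is realizable over $\C$. Parallel elements are allowed. Let $E$ be the exterior algebra on $e_1,\dots,e_n$. For a tuple $J=(j_0,\dots,j_q)$ in $[n+1]$, let $J_k$ be $J$ with $j_k$ omitted. Put $e_J=e_{j_0}\cdots e_{j_q}$ and $\p e_J=\sum_k(-1)^ke_{J_k}$, where $e_{n+1}=0$. Then $A(\cS)=E/I(\cS)$, where $I(\cS)$ is generated by the elements $\p e_J$ with $J$ dependent. It suffices to use circuits. The image of $e_j$ is $a_j$. For any realization of $\cS$, the assignment $a_j\mapsto d\log\alpha_j$ embeds $A(\cS)$ in the algebra of rational forms \cite{OT}.

The beta invariant $\beta(\cS)=\sum_q(-1)^{\ell-q}\dim A^q(\cS)$ is positive if $\cS$ is connected, and zero otherwise. Let $\ep_1,\dots,\ep_n$ be the basis of $\C^n$ dual to the $e_j$. Put $\ep_{n+1}=-\sum_{j\le n}\ep_j$ and $\ep_S=\sum_{j\in S}\ep_j$. For $y\in\C^n$, let $\iota_y$ be the contraction of $E$ with $y$.

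Fix $\la$, and let $\cO=\C[[s]]$. For $\mu\in\C^n$, consider the complex
\[
K(\cS)=\bigl(A^\bullet(\cS)\otimes\cO,\ a_{\la+s\mu}\bigr).
\]
We always take $\mu$ generic, that is, in a sufficiently small nonempty Zariski open set. Then $(A^\bullet(\cS),a_\mu)$ is exact below degree $\ell$, see \cite{Y}. By semicontinuity, $H^q(K(\cS))$ is a torsion module for $q<\ell$, and $H^\ell(K(\cS))$ has rank $\beta(\cS)$. Let $T^q(\cS)$ be the torsion submodule of $H^q(K(\cS))$. Its length is the least order in $s$ of a nonzero minor of maximal size of the differential $K^{q-1}\to K^q$. So this length is the same for all generic $\mu$.

\begin{definition}
The \emph{order of resonance} of $\cS$ at $\la$ is
\[
\nu_\la(\cS)=\sum_q(-1)^{\ell-q}\len T^q(\cS).
\]
\end{definition}

Let $P(\cS)=H^\ell(K(\cS))/T^\ell(\cS)$, a free $\cO$-module. Since $H^\ell(\cS)$ is the reduction of $H^\ell(K(\cS))$ modulo $s$, there is an exact sequence
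\begin{equation}\label{eq:Z}
0\to Z_\mu(\cS)\to H^\ell(\cS)\to P(\cS)/sP(\cS)\to0,
\end{equation}
where $Z_\mu(\cS)$ is the image of $T^\ell(\cS)$. The Bockstein homomorphism maps $H^{q-1}(\cS)$ onto the kernel of $s$ in $H^q(K(\cS))$. Hence
\begin{equation}\label{eq:free}
H^{q-1}(\cS)=0\quad\Longrightarrow\quad T^q(\cS)=0.
\end{equation}
For a complex $K$ of $\cO$-modules with cohomology of finite length, write $\chi(K)=\sum_q(-1)^{\ell-q}\len H^q(K)$.

\begin{lem}\label{lem:disconnected}
Let $\cS$ have $d+1\ge2$ components, and let $S\subset[n]$ be a nonempty union of components. Then $K(\cS)$ has cohomology of finite length, and is acyclic if $\la_S\ne0$. If $d=1$ and $\la_S=0$, then $\chi(K(\cS))$ is the product of the beta invariants of the components. Otherwise $\chi(K(\cS))=0$.
\end{lem}

\begin{proof}
Every circuit lies in $S$ or in its complement, so contraction with $\ep_S$ descends to $A(\cS)$. Let $\bar A$ be its kernel, and choose $j\in S$. Then $A(\cS)=\bar A\oplus a_j\bar A$, and $a_{\la+s\mu}=(\la_S+s\mu_S)a_j+\bar a$ with $\bar a\in\bar A^1\otimes\cO$. So, up to a shift, $K(\cS)$ is the cone of multiplication by $\la_S+s\mu_S$ on $(\bar A\otimes\cO,\bar a)$. If $\la_S\ne0$, it is acyclic. If $\la_S=0$, then $H^q(K(\cS))\simeq H^{q-1}(\bar A,a_\la)$, since $\mu_S\ne0$.

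The Poincar\'e polynomial of $\bar A$ is $(1+x)^{d-1}\prod_i\pi_i(x)$, where $\pi_i$ is the Poincar\'e polynomial of the projectivized complement of the $i$th component. Evaluating at $x=-1$ gives the result.
\end{proof}

Now let $\ell=2$. The next lemma is a form of the separability theorem of \cite{AFRS}; see also \cite{CS}. We include a proof of the statement we need.

\begin{lem}\label{lem:sep}
Let $\ell=2$, and let $a\in A^1(\cS)$ satisfy $a_\la a\ne0$. Then multiplication by $a$ maps $H^1(\cS)$ injectively to $H^2(\cS)$.
\end{lem}

\begin{proof}
Suppose that $a_\la b=0$, $b\notin\C a_\la$, and $ab=a_\la\eta$, with $b,\eta\in A^1(\cS)$. Regard these elements as forms on $\C^2$. Then $b=fa_\la$ for a nonconstant rational function $f$, and $df\wedge a_\la=db=0$. Since $(fa+\eta)\wedge a_\la=0$, we have $(fa+\eta)\wedge df=0$. So for all but finitely many $c\in\C$, the form $ca+\eta$ restricts to zero on a component $C_c$ of the curve $f=c$ in the complement.

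The kernel of the restriction of $A^1(\cS)$ to $C_c$ is defined over $\Q$. Indeed, the forms with no residue on the smooth completion of $C_c$ make up a rational subspace. An integral element of this subspace restricts to $d\log$ of a function without zeros or poles, hence to zero. As there are only countably many rational subspaces, infinitely many values of $c$ give the same kernel. This kernel contains $a$. So $a\wedge df$ vanishes along infinitely many curves, and is therefore zero. This contradicts $a_\la a\ne0$.
\end{proof}

\begin{prop}\label{prop:lines}
Let $\ell=2$ and let $\cS$ be connected. Then $\nu_\la(\cS)=\dim H^1(\cS)-2\dim H^0(\cS)$. If $a_\la\ne0$, the intersection of the subspaces $Z_\mu(\cS)$ over all generic $\mu$ is zero.
\end{prop}

\begin{proof}
Let $b_q=\dim A^q(\cS)$. If $a_\la=0$, the differentials of $K(\cS)$ are $s$ times constant matrices of ranks $1$ and $b_1-1$. So $\nu_\la(\cS)=b_1-2$, as asserted.

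Let $a_\la\ne0$. By \eqref{eq:free} we have $H^1(K(\cS))=0$, so the Bockstein identifies $H^1(\cS)$ with the kernel of $s$ in $T^2(\cS)$. Its reduction modulo $s$ is multiplication by $a_\mu$, which is injective by Lemma \ref{lem:sep}. Therefore $sT^2(\cS)=0$. It follows that $\nu_\la(\cS)=\dim H^1(\cS)$ and $Z_\mu(\cS)=a_\mu H^1(\cS)$.

Let $R=\{a\in A^1(\cS)\mid a_\la a=0\}$. As forms, the elements of $R$ are multiples of $a_\la$ by functions, so $R\cdot R=0$. If $\codim R\le1$, then $b_2\le b_1-1$, contradicting $\beta(\cS)>0$. So $\codim R\ge2$. Suppose that $h\in aH^1(\cS)$ for generic $a$. By Lemma \ref{lem:sep}, we then have $h=a\,b(a)$ for a unique regular map $b\colon A^1(\cS)\setminus R\to H^1(\cS)$. This map extends across $R$, and is homogeneous of degree $-1$. Hence $b=0$ and $h=0$.
\end{proof}

\section{Degenerations}\label{sec:degen}

Fix a degeneration of $\cT$, and put $\alpha_{n+1}=1$. For a basis $B$ of $\cT$, let $\Delta_B(t)$ be the corresponding maximal minor of the coefficient matrix, and let $p(B)=\ord_t\Delta_B$. For $y\in\R^n$, put $y_{n+1}=0$. Let $\cT_y$ be the matroid whose bases are those $B$ which minimize $p(B)-\sum_{j\in B}y_j$. To realize it, choose such a basis $B$, express all the functions $t^{-y_j}\alpha_j$ in terms of those with $j\in B$, and let $t\to0$.

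We use the following facts, see \cite{S}. The base polytopes of the $\cT_y$ are the cells of the regular subdivision $\Sigma$ defined by $p$. The matroid $\cT_\sigma$ of an interior cell $\sigma$ of codimension $d$ is loopless and has $d+1$ components. Each maximal cell arises from a unique point $v$, called a vertex. Thus the vertices are the points for which $\cT_v$ is connected. The set $L$ of all $y$ for which $\cT_y$ is loopless is the \emph{tropical linear space}. It is the closure of the set of vectors $(\ord_t\alpha_j(u))_{j\le n}$, where $u$ runs over the points of the complement with Puiseux series coordinates.

For $y\in L$ we have $I(\cT)\subset I(\cT_y)$, so there is a natural surjection $r_y\colon A(\cT)\to A(\cT_y)$.

\begin{thm}[\cite{EMPV}]\label{thm:resolution}
There is an exact sequence
\[
0\to A(\cT)\to\bigoplus_vA(\cT_v)\to\bigoplus_{\codim\sigma=1}A(\cT_\sigma)\to\bigoplus_{\codim\sigma=2}A(\cT_\sigma)\to\cdots,
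\]
where $\sigma$ runs over interior cells of $\Sigma$. The maps are sums of the natural surjections, with signs given by orientations of the cells.
\end{thm}

This is proved in \cite{EMPV} for the Orlik-Solomon algebra of the central arrangement. That algebra is naturally the direct sum of $A$ and a shifted copy of $A$, so the statement above follows.

We next describe $\Omega_\la$ for arbitrary weights; compare \cite{AK,CO2}. For $\eta\in E$, let $\omega(\eta)$ be the form on the total space of the family obtained by substituting $\omega_j=d\log\alpha_j$ for $e_j$. Let $\eta\in E^\ell$, and put $e_\la=\sum\la_je_j$. The Gauss-Manin derivative of the class $[\eta]$ is found by writing $\omega(e_\la\eta)=dt\wedge\xi$ and taking the class of $\xi$ on the fiber.

Let $J=(j_0,\dots,j_\ell)$ be a tuple of distinct elements of $[n]$. Put $\theta_B=d\log\Delta_B$ if $B$ is a basis, and put $\theta_B=0$ and $p(B)=0$ otherwise. Then
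\begin{equation}\label{eq:forms}
\omega(e_J)=\sum_k(-1)^k\bigl(\theta_J-\theta_{(J_k,n+1)}\bigr)\wedge\omega(e_{J_k}).
\end{equation}
Indeed, both sides vanish if $(J,n+1)$ has rank at most $\ell$. Otherwise, multiply $\alpha_{j_k}$ by $\Delta_{(J_k,n+1)}/\Delta_J$, replacing vanishing minors by $1$. By Cramer's rule, the resulting $\ell+1$ functions satisfy a nontrivial affine relation with constant coefficients. So the product of their logarithmic differentials is zero, which is \eqref{eq:forms}.

Taking residues at $t=0$, we obtain
\begin{equation}\label{eq:Omega}
\Omega_\la[\eta]=[\Theta(e_\la\eta)],\qquad
\Theta(e_J)=\sum_k(-1)^k\bigl(p(J)-p(J_k,n+1)\bigr)a_{J_k}.
\end{equation}
This is well defined on $H^\ell(\cT)$ for every $\la$. It clearly vanishes if $\eta\in e_\la E^{\ell-1}$. For a circuit with relation $\sum c_j(t)\alpha_j=0$, the forms $\omega_j+d\log c_j$ satisfy the Orlik-Solomon relation of that circuit on the total space. So for $\eta\in I^\ell(\cT)$ we have $\omega(\eta)=\sum_if_i(t)\,\frac{dt}t\wedge\omega(\zeta_i)$, with $f_i$ holomorphic and $\zeta_i\in E^{\ell-1}$. Then $\Theta(e_\la\eta)=-a_\la\sum_if_i(0)\zeta_i$ is a coboundary. This identity is linear in $\la$, so \eqref{eq:Omega} also defines an endomorphism $\Omega_{\la+s\mu}$ of $H^\ell(K(\cT))$.

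For calculations it is convenient to dualize. Let $F(\cS)\subset\bigwedge^\ell\C^n$ be the annihilator of $I^\ell(\cS)$, and let $\iota_\la$ denote contraction with $e_\la$. The dual of $H^\ell(\cT)$ is $V=\{\psi\in F(\cT)\mid\iota_\la\psi=0\}$. Near a point $y$, the space $L$ is a translate of the Bergman fan of $\cT_y$. By \cite{Z}, it follows that $F(\cT_y)$ is spanned by the $\ell$-vectors tangent to the maximal faces of $L$ at $y$.

\begin{lem}\label{lem:eigen}
For $y\in L$, we have $r_y\circ\Omega_\la=\la(y)\,r_y$ as maps $H^\ell(\cT)\to H^\ell(\cT_y)$, and likewise for the weights $\la+s\mu$. If $\psi\in V$ is a finite sum $\sum\psi_y$ with $\psi_y\in F(\cT_y)$, then
\begin{equation}\label{eq:dual}
\Omega_\la^*\psi=\sum_y\bigl(\la(y)\psi_y-y\wedge\iota_\la\psi_y\bigr).
\end{equation}
\end{lem}

\begin{proof}
In $A(\cT_y)$, the element $a_{J_k}$ is zero unless $(J_k,n+1)$ is a basis of $\cT_y$, and $\sum_k(-1)^ka_{J_k}$ is zero unless $J$ is one. So in computing $r_y\Theta$ we may replace every $p(B)$ by $\sum_{j\in B}y_j$ plus a fixed constant. This gives $r_y\Theta=\iota_y$ modulo $I(\cT_y)$. Both assertions now follow from $\iota_y(e_\la\eta)=\la(y)\eta-e_\la\iota_y\eta$.
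\end{proof}

\section{Diagonalization}\label{sec:diag}

The weights in this section are arbitrary unless stated otherwise. We begin with the case where no wall has weight zero.

\begin{prop}\label{prop:nowalls}
If $\la_{S_w}\ne0$ for every wall $w$, then $H^\ell(\cT)\simeq\bigoplus_vH^\ell(\cT_v)$, and $\Omega_\la$ acts on the summand indexed by $v$ as the scalar $\la(v)$.
\end{prop}

\begin{proof}
An interior cell $\sigma$ of positive codimension lies in a wall $w$, and $S_w$ is a union of components of $\cT_\sigma$. By Lemma \ref{lem:disconnected}, the complex $K(\cT_\sigma)$ is acyclic, hence so is its reduction modulo $s$. Now apply Theorem \ref{thm:resolution} and Lemma \ref{lem:eigen}.
\end{proof}

The endomorphism associated in \cite{CO4} to a principal dependence $(S,r)$ corresponds to the following function $p$.

\begin{cor}\label{cor:principal}
Suppose that $p(B)=\max(0,|B\cap S|-r)$ for every basis $B$. If $\la_S\ne0$, then $\Omega_\la$ is diagonalizable and its eigenvalues lie in $\{0,\la_S\}$.
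\end{cor}

\begin{proof}
The only possible vertices are $0$ and $\ep_S$. If there is a wall, its components are $S$ and the complement of $S$.
\end{proof}

In general, we compare the two lattices
\[
P=P(\cT),\qquad\widetilde P=\bigoplus_vP(\cT_v).
\]

\begin{prop}\label{prop:index}
The maps $r_v$ embed $P$ in $\widetilde P$, and $\len(\widetilde P/P)=\delta_\la$.
\end{prop}

\begin{proof}
Let $Q$ be the cokernel of the injection $K(\cT)\to\bigoplus_vK(\cT_v)$. Theorem \ref{thm:resolution} resolves $Q$ by sums of the complexes $K(\cT_\sigma)$ with $\codim\sigma\ge1$. By Lemma \ref{lem:disconnected}, the cohomology of $Q$ has finite length, and $\chi(Q)$ is the first sum in \eqref{eq:delta}. So the maps $r^q\colon H^q(K(\cT))\to\bigoplus_vH^q(K(\cT_v))$ have kernels and cokernels of finite length. In particular, $P$ embeds in $\widetilde P$. The long exact sequence gives
\[
\chi(Q)=\sum_q(-1)^{\ell-q}\bigl(\len\coker r^q-\len\ker r^q\bigr).
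\]
For $q<\ell$, the expression in parentheses is $\sum_v\len T^q(\cT_v)-\len T^q(\cT)$. For $q=\ell$, the snake lemma gives the same expression plus $\len(\widetilde P/P)$. Hence $\chi(Q)=\sum_v\nu_\la(\cT_v)-\nu_\la(\cT)+\len(\widetilde P/P)$.
\end{proof}

The endomorphism $\Omega_{\la+s\mu}$ acts on $P$, so $\Omega_\la$ acts on the quotient $P/sP$ of $H^\ell(\cT)$.

\begin{prop}\label{prop:lattice}
The sizes $k_i$ of the Jordan blocks of $\Omega_\la$ on $P/sP$ satisfy $\sum_i\binom{k_i}2\le\delta_\la$. Moreover, $\Omega_\la$ is diagonalizable on $P/sP$ if and only if $\delta_\la=0$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:eigen}, the action of $\Omega_{\la+s\mu}$ on $P$ is the restriction of the endomorphism $\widetilde\Omega$ of $\widetilde P$ which multiplies $P(\cT_v)$ by $\la(v)+s\mu(v)$. For distinct values of $c$, the polynomials $\prod_{\la(v)=c}(x-c-s\mu(v))$ are comaximal in $\cO[x]$. So the projections of $\widetilde P$ onto the summands $\bigoplus_{\la(v)=c}P(\cT_v)$ lie in $\cO[\widetilde\Omega]$, and they preserve $P$.

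Let $D$ be the endomorphism of $\widetilde P$ which multiplies $P(\cT_v)$ by $\mu(v)$. Then $\widetilde\Omega-sD$ is a complex linear combination of these projections. Hence $sD$ preserves $P$. The endomorphism $N$ which it induces on $P/sP$ is nilpotent, because $s^k\widetilde P\subset sP$ for large $k$. So $N$ is the nilpotent part of $\Omega_\la$ on $P/sP$.

Choose a basis $x_j$ of $\widetilde P$ such that the elements $s^{d_j}x_j$ form a basis of $P$. The image of $N^i$ lies in the image of $P\cap s^i\widetilde P$, which has dimension $|\{j\mid d_j\ge i\}|$. Therefore
\[
\sum_i\binom{k_i}2=\sum_{i\ge1}\rank N^i\le\sum_jd_j=\delta_\la.
\]

It remains to show that $N=0$ implies $\delta_\la=0$. If $N=0$, then $sDP\subset sP$, so $D$ itself preserves $P$. Since $\mu$ is generic, the complex numbers $\mu(v)$ are distinct. The projection of $\widetilde P$ onto each $P(\cT_v)$ is therefore a polynomial in $D$, and preserves $P$. But this projection maps $P$ onto $P(\cT_v)$, because $r_v\colon A^\ell(\cT)\to A^\ell(\cT_v)$ is surjective. Thus $P$ contains every $P(\cT_v)$, and $P=\widetilde P$.
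\end{proof}

\begin{proof}[Proof of Theorem A]
First let $\la$ be arbitrary. Since $H^\ell(\cT_v)$ is a quotient of $H^\ell(\cT)$ of dimension at least $\beta(\cT_v)>0$, Lemma \ref{lem:eigen} shows that each $\la(v)$ is an eigenvalue. It also shows that (a) implies (b). Diagonalizability passes to the quotient $P/sP$, so (b) implies (c) by Proposition \ref{prop:lattice}.

Now assume the hypothesis of the theorem. If $a_\la=0$, then (a) holds by Theorem \ref{thm:resolution}, and all assertions follow. Otherwise, either $H^{\ell-1}(\cT)=0$ or $\ell=2$. By \eqref{eq:free} or Proposition \ref{prop:lines}, the intersection of the subspaces $Z_\mu(\cT)$ over all generic $\mu$ is zero.

The endomorphism $\prod_v(\Omega_\la-\la(v))$ vanishes on $P/sP$. By \eqref{eq:Z}, its image on $H^\ell(\cT)$ lies in every $Z_\mu(\cT)$, so is zero. Hence there are no further eigenvalues. If (c) holds, then $P=\widetilde P$ for every generic $\mu$. A class killed by all the $r_v$ maps to zero in $\widetilde P/s\widetilde P=P/sP$. So it lies in every $Z_\mu(\cT)$ and is zero. This proves (a).

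Finally, if $H^{\ell-1}(\cT)=0$, then $H^\ell(\cT)=P/sP$, and the inequality is that of Proposition \ref{prop:lattice}.
\end{proof}

Suppose that no dense edge has positive integral weight, and that no two eigenvalues of $\Omega_\la$ differ by a nonzero integer. Then the monodromy on $H^\ell(\sfM;\LL)$ about $t=0$ is conjugate to $\exp(-2\pi i\,\Omega_\la)$. In this situation, Theorem A also decides whether the monodromy is diagonalizable.

\section{Resonant eigenvalues}\label{sec:examples}

We start with three degenerations of codimension one.

\begin{exm}\label{ex:four}
Consider the seven lines
\[
u_1,\quad u_1-t,\quad u_1-1,\quad u_2,\quad u_2-t,\quad u_2-1,\quad u_1-u_2.
\]
Modulo affine transformations, $t$ is a coordinate on the moduli space of this type, and $t=0$ is a degeneration of codimension one. For $y=0$ and $y=\ep_{12457}$, the type $\cT_y$ is that of $u_1u_2(u_1-1)(u_2-1)(u_1-u_2)$, up to parallel elements. For $y=\ep_{12}$ and $y=\ep_{45}$, it is that of $u_1u_2(u_1-1)(u_2-1)$. These types are connected. So $0$, $\la_{12}$, $\la_{45}$, and $\la_{12457}$ are all eigenvalues of $\Omega_\la$.
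\end{exm}

\begin{exm}\label{ex:ceva}
Consider the six lines in $\CP^2$
\[
z_1,\quad z_2,\quad z_3,\quad z_2-z_3,\quad z_3-(1+t)z_1,\quad z_1-z_2,
\]
with $z_3$ at infinity. At $t=0$ the set $S$ of the last three lines becomes dependent, and $\cT_0$ is the type of the braid arrangement. There is one wall, with $\beta_w=1$. The type at the second vertex is that of four general lines, up to parallel elements.

Let all six weights be nonzero, with $\la_S=0$. Then $\Omega_\la$ is nilpotent. Since the double points of $\cT$ connect all six lines, $H^1(\cT)=0$. Thus $\delta_\la=1-\dim H^1(\cT_0)$. So $\Omega_\la=0$ exactly when $\la$ lies on the nonlocal resonance component of the braid arrangement. This happens when the first three weights equal the last three, in the order listed.
\end{exm}

\begin{exm}\label{ex:sharp}
This example proves Theorem B(3). Consider the planes
\[
u_1,\quad u_1-t,\quad u_2,\quad u_2-u_1+1,\quad u_3,\quad u_3-u_1+1,
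\]
with $\la=\frac12(1,-1,0,0,1,-1)$. Here $p(B)=\max(0,|B\cap\{1,2\}|-1)$. The vertices are $0$ and $v=\ep_{12}$, and both types have beta invariant $1$. The ideal $I(\cT_v)$ is generated by $e_1e_2$, $e_3e_4$, $e_5e_6$. The ideal $I(\cT_0)$ is generated by $e_1-e_2$, $e_1e_3e_4$, $e_1e_5e_6$, $\p e_{3456}$.

Put $\kappa=\la+s\mu$ and $[S|T]=\kappa_T\ep_S-\kappa_S\ep_T$. After division by powers of $s$, the vectors
\[
[1|2]\wedge[3|4]\wedge[5|6]\quad\text{and}\quad[12|3456]\wedge[3|4]\wedge[5|6]
\]
generate the duals of $P(\cT_v)$ and $P(\cT_0)$. With $\zeta=\mu_4\ep_3-\mu_3\ep_4$, their leading coefficients are nonzero multiples of
\[
\ep_{12}\wedge\zeta\wedge\ep_{56}\quad\text{and}\quad(\mu_{3456}\ep_{12}-\mu_{12}\ep_{34})\wedge\zeta\wedge\ep_{56}.
\]
These are linearly independent. So $P\to\widetilde P/s\widetilde P$ is surjective, and $\delta_\la=0$.

On the other hand, $\psi=(\ep_1-\ep_5)\wedge\ep_{34}\wedge\ep_{56}$ lies in $V$. Its two terms lie in $F(\cT_v)$ and $F(\cT_0)$ respectively. By \eqref{eq:dual}, we have $\Omega_\la^*\psi=-\frac12\ep_{12}\wedge\ep_{34}\wedge\ep_{56}\ne0$ and $(\Omega_\la^*)^2\psi=0$. So $\Omega_\la$ is not diagonalizable.
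\end{exm}

\subsection{Jordan blocks}
We prove Theorem B(1). Let $a,a',b,b',m$ be positive integers with $\max(a,a')<\min(b,b')$ and $\max(b,b')<m$. Consider the lines
\begin{gather*}
\alpha_1=u_1,\quad\alpha_2=u_2,\quad\alpha_3=1+t^{-a}u_1+t^{-b}u_2,\quad\alpha_4=1+t^{-b'}u_1+t^{-a'}u_2,\\
\alpha_5=1-u_1,\quad\alpha_6=1-u_2,\quad\alpha_7=u_1-t^m,\quad\alpha_8=u_2-t^m.
\end{gather*}
The type $\cT$ is that of three vertical, three horizontal, and two general lines. There are $22$ double points, so $\beta(\cT)=1-8+22=15$. Let $\la_5,\dots,\la_8$ be linearly independent over $\Q$, and put $\la_1=-\la_7$, $\la_2=-\la_8$, $\la_3=\la_4=0$. The only dense edges in line $5$ are the line itself and its point at infinity, of weights $\la_5$ and $-\la_6$. So $H^1(\cT)=0$ and $\dim V=15$.

\begin{prop}\label{prop:cubic}
The Jordan blocks of $\Omega_\la$ with eigenvalue $0$ have sizes $(3,2,2,2,2,1,1)$ if
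\begin{equation}\label{eq:cubic}
a'^2(m+a-b)=a^2(m+a'-b'),
\end{equation}
and sizes $(3,2,2,2,2,2)$ otherwise.
\end{prop}

\begin{proof}
A general point with $\ord u_1=X$ and $\ord u_2=Y$ gives the point
\[
y(X,Y)=\bigl(X,Y,Z,Z',\min(0,X),\min(0,Y),\min(X,m),\min(Y,m)\bigr)
\]
of $L$, where $Z=\min(0,X-a,Y-b)$ and $Z'=\min(0,X-b',Y-a')$. Along the curve where the minimum defining the $k$th coordinate is attained twice, $L$ has further faces extending in the direction $\ep_k$. They arise from points close to line $k$.

The type at $y(a-b,0)$ contains the lines $u_1$, $u_2$, $u_1+u_2$, $1-u_2$, so is connected. Thus $\la_5(a-b)$ is an eigenvalue, and by symmetry so is $\la_6(a'-b')$. Hence the generalized kernel of $\Omega_\la^*$ has dimension at most $13$. We construct it in three steps.

Over the square $[0,m]^2$, the point $y(X,Y)$ lies in the space $\Pi$ with basis
\[
\p_X=\ep_1+\ep_7,\quad\p_Y=\ep_2+\ep_8,\quad\p_Z=\ep_3,\quad\p_{Z'}=\ep_4,
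\]
and has coordinates $(X,Y,Z,Z')$ there. Note that $\la$ vanishes on $\Pi$. Among the bivectors tangent to $L$ over the open square are
\[
\p_X\wedge\p_Y,\quad\p_X\wedge\p_Z,\quad\p_Y\wedge\p_Z,\quad\p_X\wedge\p_{Z'},\quad\p_Y\wedge\p_{Z'},\quad(\p_X+\p_{Z'})\wedge\p_Z.
\]
The last occurs along the segment $Y=b$, $a<X<b'$. So $V_0=\bigwedge^2\Pi$ lies in $V$, and \eqref{eq:dual} shows that $\Omega_\la^*V_0=0$.

Next, label the sides $X=0$, $Y=0$, $X=m$, $Y=m$ of the square by $k=5,6,7,8$, and put $\hat\ep_k=\ep_k/\la_k$. If $\phi$ is a linear combination of the one-sided tangent vectors to the image of side $k$ at a point $y$, then $\hat\ep_k\wedge\phi\in F(\cT_y)$. Let $V_1$ consist of the sums $\psi=\sum_k\hat\ep_k\wedge\phi_k$, where $\phi_k$ is in the span of all tangent vectors of side $k$, and $\sum\phi_k=0$. Then $V_1\subset V$ and $V_1\cap V_0=0$. Explicitly,
\begin{align*}
\phi_5&=-\xi'(\p_Y+\p_Z)+g_3\p_Z,&\phi_7&=\xi'\p_Y+g_1\p_Z+g_2'\p_{Z'},\\
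\phi_6&=-\xi(\p_X+\p_{Z'})+g_3'\p_{Z'},&\phi_8&=\xi\p_X+g_2\p_Z+g_1'\p_{Z'},
\end{align*}
with $\sum g_i=\xi'$ and $\sum g_i'=\xi$. So $\dim V_1=6$. The individual terms may be placed at the following points of $\Pi$.
\[
\begin{array}{c|c||c|c}
\xi\p_X,\ \xi'\p_Y&(m,m,0,0)&-\xi(\p_X+\p_{Z'}),\ -\xi'(\p_Y+\p_Z)&(0,0,-b,-b')\\
g_1\p_Z&(m,b,0,0)&g_1'\p_{Z'}&(b',m,0,0)\\
g_2\p_Z&(a,m,0,a-b')&g_2'\p_{Z'}&(m,a',a'-b,0)\\
g_3\p_Z&(0,b-a,-a,-b')&g_3'\p_{Z'}&(b'-a',0,-b,-a')
\end{array}
\]
By \eqref{eq:dual}, $-\Omega_\la^*\psi$ is the sum of the products $y\wedge\phi$ over this table. It lies in $V_0$, and its six coordinates are
\begin{gather*}
m(\xi'-\xi),\qquad mg_1+ag_2-b\xi,\qquad(m-b)g_2-ag_3,\\
mg_1'+a'g_2'-b'\xi',\qquad(m-b')g_2'-a'g_3',\qquad bg_1'+a'g_2'-b'g_1-ag_2.
\end{gather*}
Put $d=m(m+a-b)-a^2$ and $d'=m(m+a'-b')-a'^2$. Both are positive. The first five coordinates vanish on a line in $V_1$, parametrized by $\xi=\xi'$, on which $g_2=\xi a(m-b)/d$ and $g_2'=\xi a'(m-b')/d'$. On this line the sixth coordinate equals
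\[
\frac{\xi(m-b)(m-b')}{m}\Bigl(\frac{a'^2}{d'}-\frac{a^2}{d}\Bigr).
\]
So $\Omega_\la^*\colon V_1\to V_0$ has rank $5$ if \eqref{eq:cubic} holds, and rank $6$ otherwise.

Finally, let $\psi_2=(\hat\ep_7-\hat\ep_5)\wedge(\hat\ep_8-\hat\ep_6)$. Its four terms are tangent to $L$ at the corners of the square, and $\psi_2\in V$. By \eqref{eq:dual}, we have $\Omega_\la^*\psi_2=\sum_k\hat\ep_k\wedge\phi_k$, where $\pm\phi_k$ is the difference of the endpoints of the image of side $k$. This is an element of $V_1$ with $\xi=m$ and $\xi'=-m$. Hence $(\Omega_\la^*)^2\psi_2\ne0$.

It follows that the generalized kernel is $V_0\oplus V_1\oplus\C\psi_2$. On it, $(\Omega_\la^*)^2$ has rank $1$, while $\Omega_\la^*$ has rank $6$ if \eqref{eq:cubic} holds and rank $7$ otherwise.
\end{proof}

Off a finite union of hyperplanes in the space of parameters $(a,a',b,b',m)$, the function $p$ depends linearly on the parameters on each chamber, and $\Sigma$ is constant there. The hypersurface \eqref{eq:cubic} is the graph of a nonlinear rational function $b=b(a,a',b',m)$. It meets the open cone of admissible parameters, for instance where $a=a'$ and $b=b'$. So it has an admissible rational point on none of these hyperplanes. Take this point and a nearby rational point off the hypersurface, and clear denominators. This proves Theorem B(1).

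\subsection{Lower degrees}
We prove Theorem B(2). Let $m_1,\dots,m_8$ be distinct positive integers, and put $m=m_1-m_2+\dots+m_7-m_8$. On $\CP^3$, consider the linear forms $c_k=f_k+t^{m_k}g_k$ for $1\le k\le8$, where
\[
f_k=z_3+\lceil k/2\rceil z_4,\qquad g_k=z_1+\gamma_kz_2,\qquad(\gamma_k)=(1,2,2,3,3,4,4,1).
\]
Let $\sfU$ be the complement of the ten planes $z_1+z_3$, $z_2+z_4$, $c_1,\dots,c_8$. We view it in the affine chart $z_1+z_3=1$. Let $D_i\subset\sfU$ be the divisor $z_i=0$, and put $D=\bigcup D_i$ and $D_{ij}=D_i\cap D_j$. Since $D_{13}$ and $D_{24}$ are empty, $D$ is a normal crossing divisor whose nerve is a $4$-cycle.

Adjoin coordinates $x_1,\dots,x_4$ and the hyperplanes $x_i$ and $x_i-z_i$. This gives an arrangement $\A_t$ in $\C^7$, and its complement has a projection $\pi\colon\sfM\to\sfU$. Let $\LL$ be the local system of $\prod_i(1-z_i/x_i)^{1/2}$.

\begin{prop}\label{prop:lower}
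The space $H^6(\sfM;\LL)$ has dimension $2$. In a suitable basis, its monodromy about $t=0$ is $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$.
\end{prop}

\begin{proof}
Over $\sfU\setminus D$, the coordinates $x_i/z_i$ trivialize $\pi$, and $\LL$ is pulled back from the fiber $(\C\setminus\{0,1\})^4$. The cohomology of this fiber is one-dimensional and lies in degree $4$. The preimage of a small polydisc about a point of $D_i$ has a factor $\{|z_i|<\epsilon,\ x_i\ne0,\ x_i\ne z_i\}$. This factor is homotopy equivalent to a torus on which $\LL$ is nontrivial, so the preimage has no cohomology. Hence $R\pi_*\LL$ is the extension by zero of the constant sheaf on $\sfU\setminus D$, placed in degree $4$. So $H^6(\sfM;\LL)\simeq H^2(\sfU,D;\C)$, compatibly with variation of $t$.

No three of the ten planes meet on a plane $z_i=0$. For $i=1$, expand the relevant determinant along the $z_2$ column. The nonzero entries of this column are multiples of distinct powers of $t$. At most one entry and at most one cofactor vanish, so the determinant is nonzero. The other cases are the same, after dividing $c_k$ by $t^{m_k}$ if $i=3,4$. It follows that $H^q(\sfU)\to H^q(D_i)$ is an isomorphism for $q\le2$. In particular, $H^2(\sfU,D)=H^1(D)/H^1(\sfU)$.

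Let $K_{ij}$ be the kernel of $H^1(\sfU)\to H^1(D_{ij})$. The ten planes meet each of the lines $z_2=z_3=0$ and $z_4=z_1=0$ in distinct points, so $K_{23}=K_{41}=0$. The spaces $K_{12}$ and $K_{34}$ are spanned by the forms $d\log(c_k/c_{k+1})$ with $k$ odd and $k$ even respectively, indices being read modulo $8$. The Mayer-Vietoris spectral sequence gives
\[
0\to\C\,\tau\to H^1(D)/H^1(\sfU)\to K_{12}\cap K_{34}\to0,
\]
where $\tau$ is the integral class pulled back from the nerve. The intersection $K_{12}\cap K_{34}$ is spanned by $d\log h$, where $h=c_1c_3c_5c_7/c_2c_4c_6c_8$.

We have $h=1$ on $D_{12}$ and $h=t^m$ on $D_{34}$. Let $\eta\in H^1(D)$ be given by integrating $d\log h$ on $D_2\cup D_3$ and $0$ on $D_4\cup D_1$. Then $\tau,\eta$ is a basis of $H^2(\sfU,D)$ which is single-valued in $t$. With a suitable orientation of the nerve, all periods of $\eta-(m\log t)\tau$ lie in $2\pi i\Z$. So this class and $\tau$ are flat, and the result follows.
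\end{proof}

By \cite{OPS}, the subdivision $\Sigma$ is determined by recording, for each three-term Pl\"ucker relation, which of the sums
\[
p(Iij)+p(Ikl),\qquad p(Iik)+p(Ijl),\qquad p(Iil)+p(Ijk)
\]
are minimal, where $p$ is taken to be infinite on nonbases. A basis contains at most four of the planes $c_1,\dots,c_8$. Suppose that one of these sums is finite, and that $I$ and $\{i,j,k,l\}$ contain $q$ and $q'$ of those planes. Then $2q+q'\le8$ and $q'\le4$, so $q+q'\le6$. Consequently $\Sigma$ is constant on the chambers of a finite arrangement of hyperplanes, each of whose equations involves at most six of $m_1,\dots,m_8$.

The hyperplane $m=0$ involves all eight, so it meets one of these chambers in the positive orthant. That chamber contains integral points with $m=0$ and with $m\ne0$. By Proposition \ref{prop:lower}, this proves Theorem B(2).

\end{document}
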